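\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Main Theorem 1}
\newtheorem*{mainB}{Main Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\cE}{\mathcal E}

\title[Yang--Mills connections and harmonic maps]
{Yang--Mills connections as limits of harmonic maps into Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of any dimension. We call a connection over $M$ balanced if it is exactly the pull-back of the universal connection by a map built from finitely many of its own eigensections, weighted as in the heat kernel. We prove that every smooth small-time limit of balanced connections is a Yang--Mills connection, and that every nondegenerate Yang--Mills connection is such a limit, in an essentially unique way. This is a Riemannian counterpart of the theorems of Donaldson and Wang on balanced metrics. It follows that nondegenerate Yang--Mills connections are smooth limits of connections induced by harmonic maps into finite-dimensional Grassmannians, defined on the cylinder $M\times\mathbf R$ or on products of $M$ with flat tori. In the same sense, every integral harmonic $2$-form is a limit of pull-backs of Fubini--Study forms by harmonic maps.
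\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that the Yang--Mills equation is a limit of the harmonic map equation for Grassmannians of growing dimension, and that its nondegenerate solutions come from exact solutions of the latter.

The starting point is Nagatomo's extension of the theorem of Takahashi \cite{Tak}. Let $W$ be a vector space with a scalar product over $\mathbf K=\mathbf R$ or $\mathbf C$. Let $Q\to Gr_p(W)$ be the universal quotient bundle with its canonical connection. Given a map $f:X\to Gr_p(W)$ from a Riemannian manifold, each $w\in W$ defines a section of $f^*Q$. We write $\Delta$ for the Laplacian of the pull-back connection.

\begin{thm}\label{Nag}{\rm \cite[Theorem 3.5]{Nag}}
The map $f$ is harmonic if and only if there is an endomorphism $A$ of $f^*Q$ such that $\Delta w=-Aw$ for all $w\in W$. In that case $A$ is the mean curvature operator of $f$.
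\end{thm}

Nagatomo uses this to extend the theory of do Carmo and Wallach \cite{DW}. He describes the harmonic maps which induce a prescribed connection (the \emph{gauge condition}) and for which $A$ is a constant scalar (the \emph{Einstein--Hermitian condition}). This leaves open the question of existence: \emph{which connections come from harmonic maps?} Every connection comes from some smooth map, by Narasimhan and Ramanan \cite{NR}. The harmonic examples in \cite{Nag}, however, are homogeneous or holomorphic, and the method of Eells and Sampson \cite{ES} does not apply to these targets.

We give an asymptotic answer which needs neither symmetry nor a complex structure. Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. Let $V\to M$ be a real or complex vector bundle of rank $q$ with a fibre metric. All connections preserve this metric. Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
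\begin{equation}\label{weight}
c_t(\lambda)=e^{-t\lambda}\chi\left(t\lambda-\log^2t\right),\qquad 0<t<1 .
\end{equation}

\begin{defn}\label{balanced}
A connection $\nabla$ on $V$ is \emph{$t$-balanced} if there is a smooth self-adjoint endomorphism $b$ of $V$, called its \emph{potential}, such that
\begin{equation}\label{baleq}
(4\pi t)^{n/2}\sum_j c_t(\lambda_j)\,\varphi_j\varphi_j^*=Id_V,
\qquad
\sum_j c_t(\lambda_j)\,(\nabla\varphi_j)\varphi_j^*=0 .
\end{equation}
Here $\varphi_j$ is an orthonormal basis of eigensections of $\nabla^*\nabla+b$, with eigenvalues $\lambda_j$.
\end{defn}

The sums are finite. The equations say that the weighted eigensections define a map into a Grassmannian which induces exactly the given metric and connection on $V$.

A Yang--Mills connection is \emph{nondegenerate} if all its Jacobi fields are infinitesimal gauge transformations. It may be unstable or reducible. More generally we allow compact families which are nondegenerate in the sense of Morse and Bott (Definition \ref{family}).

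\begin{mainA}{\rm (Theorems \ref{necessary}, \ref{existence} and \ref{unique})}
\begin{enumerate}
\item If $t_i\to0$ and a sequence of $t_i$-balanced connections converges smoothly, then the limit is a Yang--Mills connection.
\item Let $\{\nabla_z\}_{z\in Z}$ be a nondegenerate family of Yang--Mills connections. For every small $t$ there are $z_t\in Z$ and a $t$-balanced connection $\nabla^t$, with potential $b_t$, such that
$$
\nabla^t=\nabla_{z_t}+O(t),\qquad b_t=\tfrac16\Scal_g\,Id_V+O(t)
$$
in every $C^j$-norm.
\item If the family is a single nondegenerate connection $\nabla$, then $\nabla^t$ has an asymptotic expansion in powers of $t$. Any $t_i$-balanced connections which converge smoothly to $\nabla$, with $t_i\to 0$, are gauge equivalent to $\nabla^{t_i}$ for large $i$.
\end{enumerate}
\end{mainA}

The eigenvalues in \eqref{baleq} are not all equal. One flat direction compensates for their differences, and Theorem \ref{Nag} then gives harmonic maps.

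\begin{mainB}{\rm (Theorem \ref{harmonic})}
In the situation of {\rm (2)}, there are smooth harmonic maps
$$
f_t:M\times\mathbf R\to Gr_{2N-q}(\mathbf K^{2N}),\qquad N=O\left(t^{-n/2}|\log t|^n\right),
$$
for the product metric, with the following properties.
\begin{enumerate}
\item The bundle $f_t^*Q$ with its connection is the pull-back of $(V,\nabla^t)$ from $M$.
\item The mean curvature operator is $\left(\frac16\Scal_g-\mu_t\right)Id_V+O(t)$, where $\mu_t$ is a constant and $\mu_t\to\infty$.
\item On each slice $M\times\{s\}$, the map $f_t$ is an immersion and $\frac{2t}{q}f_t^*g_{Gr}=g+O(t)$.
\end{enumerate}
The same holds with $\mathbf R$ replaced by a suitable flat torus of dimension $N$.
\end{mainB}

Thus the gauge condition for a Yang--Mills connection holds in the limit, and so does the Einstein--Hermitian condition after division by $\mu_t$. For complex line bundles the hypothesis is always satisfied. We obtain a statement for every closed Riemannian manifold which parallels the theorems of Kodaira and Tian \cite{Tian}: every integral harmonic $2$-form is a smooth limit of pull-backs of Fubini--Study forms by harmonic maps $M\times\mathbf R\to\mathbf CP^m$ (Theorem \ref{line}).

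Two things are not proved here. We do not remove the flat factor: on $M$ itself our maps are harmonic with a quadratic potential. We also do not treat degenerate Yang--Mills connections outside compact Morse--Bott families.

The model for Main Theorem 1, and for the scheme of a formal solution followed by Newton's method, is the work of Donaldson \cite{Don} and Wang \cite{Wang} on projective manifolds. Maps defined by heat kernels go back to B\'erard, Besson and Gallot \cite{BBG}. Nicolaescu and Savale \cite{NS} showed that smoothly weighted eigensections reproduce \emph{any} connection asymptotically. The Yang--Mills equation appears when one asks that they reproduce it exactly. Stern \cite{Ste} studies canonical maps into Grassmannians, calls their fixed points balanced connections, and discusses the relation with harmonic maps. Harmonic maps into spheres and ellipsoids are obtained from eigenvalue problems in \cite{KS} and \cite{Pet}. That a sigma model with a large projective target generates a Yang--Mills term is a well-known formal principle in physics \cite{DLD}. We know of no earlier existence theorem of the present kind on a general Riemannian manifold.

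In \S2 we fix notation. In \S3 we pass from balanced connections to harmonic maps. In \S4 we write \eqref{baleq} as an Euler--Lagrange equation and compute its limit. The main difficulty is that this limit is singular. The linearization of \eqref{baleq} is non-local, and its order drops by two at frequencies above $t^{-1/2}$. In \S5 we compute its symbol at all frequencies at once, and find that it becomes uniformly elliptic modulo gauge after multiplication by $1+t\nabla^*\nabla$. The main theorems are proved in \S6, and \S7 contains applications.

\section{Preliminaries}

We denote by $\mathfrak g$ and $\mathfrak s$ the bundles of skew-adjoint and self-adjoint endomorphisms of $V$, with the metric $\operatorname{Re}\tr(AB^*)$. The $L^2$-product is $\langle\cdot,\cdot\rangle$, and $L^2_k$ is the Sobolev space of order $k$. A quantity is $O(t^\infty)$ if it is $O(t^m)$ for every $m$.

\subsection{Induced maps}
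Let $E:\underline W\to V$ be a homomorphism from a trivial bundle such that
\begin{equation}\label{frame}
EE^*=Id_V,\qquad(\nabla E)E^*=0 .
\end{equation}
Put $f(x)=\operatorname{Ker}E_x$. Then $E^*$ identifies $V$ isometrically with $f^*Q$, and the section defined by $w\in W$ is $Ew$. The pull-back connection is
$$
v\mapsto E\,d(E^*v)=\nabla v+E(\nabla E)^*v=\nabla v .
$$
The pull-back of the metric of the Grassmannian is
\begin{equation}\label{metric}
f^*g_{Gr}(X,Y)=\operatorname{Re}\tr\,(\nabla_XE)(\nabla_YE)^*;
\end{equation}
see \cite[\S2]{Nag}.

\subsection{Yang--Mills connections}
Let $\nabla$ satisfy $d_\nabla^*F_\nabla=0$, and let $\mathcal J$ be the linearization of this equation. It is self-adjoint and $\mathcal Jd_\nabla=0$. Hence $\mathcal J+d_\nabla d_\nabla^*$ is a self-adjoint operator of Laplace type on $\Omega^1(\mathfrak g)$ with kernel
$$
\mathbf H_\nabla=\{a\,|\,\mathcal Ja=0,\ d_\nabla^*a=0\},
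$$
and $\operatorname{Ker}\mathcal J=\mathbf H_\nabla\oplus\operatorname{Im}d_\nabla$. Let $\Pi_\nabla$ be the orthogonal projection onto $\mathbf H_\nabla$. For a family $\nabla_z$ we write $d_z,\mathcal J_z,\mathbf H_z,\Pi_z$.

\begin{defn}\label{family}
A \emph{nondegenerate family} consists of a closed connected manifold $Z$ and, on each set of an open cover of $Z$, a smooth family $z\mapsto\nabla_z$ of Yang--Mills connections, such that
\begin{enumerate}
\item connections attached to the same $z$ are gauge equivalent;
\item the kernel of $d_z$ on $\Omega^0(\mathfrak g)$ has constant dimension;
\item $\zeta\mapsto\Pi_z(\partial_\zeta\nabla_z)$ is an isomorphism $T_zZ\to\mathbf H_z$ for all $z$.
\end{enumerate}
\end{defn}

When $Z$ is a point this says that $\mathbf H_\nabla=0$. In general $\Pi_z$ depends smoothly on $z$, because its rank is constant. We always let $z$ vary in finitely many compact subsets of the given open sets which still cover $Z$.

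\subsection{The heat kernel}
Let $H=\nabla^*\nabla+b$ with smooth $\nabla$ and $b\in\Gamma(\mathfrak s)$. Near the diagonal put
$$
\sigma(x,y)=\tfrac12\operatorname{dist}(x,y)^2,\qquad G_t=(4\pi t)^{-n/2}e^{-\sigma/2t}.
$$
We use the following standard facts \cite[Chapter 2]{BGV}, \cite{Gil}. After Borel summation of its asymptotic expansion, the kernel of $e^{-tH}$ is
\begin{equation}\label{heat}
K_t(x,y)=G_t(x,y)\,u(t,x,y)+r(t,x,y).
\end{equation}
Here $u$ and $r$ are smooth on $[0,1]\times M\times M$, $u$ is supported in a prescribed small neighbourhood of the diagonal, and $r$ vanishes to infinite order at $t=0$. All bounds are uniform when $(\nabla,b)$ varies in a bounded subset of $C^\infty$. The expansion may be differentiated with respect to smooth parameters. The jets of its coefficients on the diagonal are differential polynomials in $(\nabla,b)$. In particular,
\begin{equation}\label{coeff}
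u(t,x,x)=Id+t\left(\tfrac16\Scal-b\right)+O(t^2),\qquad\nabla^xu(0,x,y)|_{y=x}=0 .
\end{equation}
Finally,
\begin{equation}\label{trace}
(4\pi t)^{n/2}\Tr e^{-tH}=\alpha_0+\alpha_1t+\left(\alpha_2-\tfrac16\|F_\nabla\|^2\right)t^2+O(t^3),
\end{equation}
where $\alpha_0,\alpha_1,\alpha_2$ do not depend on $\nabla$, and $|F|^2=\sum_{i<j}|F_{ij}|^2$.

\section{Balanced connections and harmonic maps}

\begin{prop}\label{cylinder}
Let $\nabla$ be $t$-balanced with potential $b$. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues with $c_t(\lambda_j)>0$, and let $\mu>\max\lambda_j$. Then there is a harmonic map
$$
f:M\times\mathbf R\to Gr_{2N-q}(\mathbf K^{2N})
$$
which induces the pull-back of $(V,\nabla)$ and has mean curvature operator $b-\mu Id_V$. The same holds with $\mathbf R$ replaced by a flat torus of dimension $N$.
\end{prop}

\begin{proof}
Define $E:\underline{\mathbf K^N}\to V$ by
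$$
Ee_j=\left((4\pi t)^{n/2}c_t(\lambda_j)\right)^{1/2}\varphi_j,
$$
and put $\Lambda=\operatorname{diag}(\lambda_j)$. Then \eqref{baleq} is \eqref{frame}, and
\begin{equation}\label{Neumann}
\nabla^*\nabla E+bE=E\Lambda .
\end{equation}
Let $\omega_j=\sqrt{\mu-\lambda_j}$ and $\Omega=\operatorname{diag}(\omega_j)$. On $M\times\mathbf R$ put
$$
\tilde E(x,s)=\left(E(x)\cos s\Omega,\ E(x)\sin s\Omega\right):\mathbf K^{2N}\to V_x .
$$
We have $\tilde E\tilde E^*=Id_V$, $(\nabla_X\tilde E)\tilde E^*=0$ for $X\in TM$, and $(\partial_s\tilde E)\tilde E^*=0$. So the map induced by $\tilde E$ induces the pull-back of $\nabla$. By \eqref{Neumann},
$$
(\nabla^*\nabla-\partial_s^2)\tilde E=(\mu-b)\tilde E,
$$
and Theorem \ref{Nag} applies.

On the torus $\prod_j\mathbf R/(2\pi/\omega_j)\mathbf Z$, replace $s\Omega$ by $\operatorname{diag}(\omega_js_j)$. The computation is the same.
\end{proof}

\begin{rem}
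On $M$ itself, \eqref{Neumann} says that the projection $P=E^*E$ is a critical point of $\int_M\left(\frac12|dP|^2-\tr\Lambda P\right)dv$. This is the quadratic potential mentioned in \S1.
\end{rem}

\section{Functionals}

For an operator $T$ with a sufficiently regular kernel, put
$$
\rho(T)(x)=T(x,x),\qquad J(T)(x)=\tfrac12(\nabla^x-\nabla^y)T(x,y)|_{y=x}.
$$
If $T=\sum c_j\varphi_j\otimes\varphi_j^*$ with real $c_j$, then $\rho(T)=\sum c_j\varphi_j\varphi_j^*$. The skew-adjoint part of $\sum c_j(\nabla\varphi_j)\varphi_j^*$ is $J(T)$, and its self-adjoint part is $\frac12\nabla\rho(T)$. Define
$$
\rho_t=(4\pi t)^{n/2}\rho(c_t(H)),\qquad J_t=(4\pi t)^{n/2}J(c_t(H)),
$$
\begin{equation}\label{defE}
\cE_t(\nabla,b)=\left(\frac6tJ_t,\ \frac1t(Id-\rho_t)\right)\in\Omega^1(\mathfrak g)\oplus\Omega^0(\mathfrak s).
\end{equation}
Then \eqref{baleq} is the equation $\cE_t(\nabla,b)=0$. A superscript $h$ indicates the same objects with $c_t(H)$ replaced by $e^{-tH}$.

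Let $C_t(\lambda)=\int_\lambda^\infty c_t$, and introduce the gauge-invariant functional
$$
\mathcal W_t(\nabla,b)=(4\pi t)^{n/2}\Tr C_t(H)+\int_M\tr b\,dv .
$$

\begin{lemma}\label{variation}
\begin{enumerate}
\item The derivative of $\mathcal W_t$ in the direction $(a,\beta)$ is $-2\langle a,J_t\rangle+\langle\beta,Id-\rho_t\rangle$.
\item $\mathcal W_t$ is convex in $b$.
\item If $\rho_t=Id$, then $d_\nabla^*J_t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variation of $H$ is $\dot H=\nabla^*a+a^*\nabla+\beta$, and that of $\Tr C_t(H)$ is
$$
-\sum_jc_t(\lambda_j)\langle\dot H\varphi_j,\varphi_j\rangle
=-\sum_jc_t(\lambda_j)\left(2\langle a\varphi_j,\nabla\varphi_j\rangle+\langle\beta\varphi_j,\varphi_j\rangle\right).
$$
This gives (1). The function $C_t$ is convex because $c_t$ is non-increasing, and the trace of a convex function of a self-adjoint operator is convex. This gives (2). For (3) we compute
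\begin{align*}
d_\nabla^*J(c_t(H))
&=\tfrac12\sum_jc_t(\lambda_j)\left((\nabla^*\nabla\varphi_j)\varphi_j^*-\varphi_j(\nabla^*\nabla\varphi_j)^*\right)\\
&=-\tfrac12\left[b,\rho(c_t(H))\right].\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{expansion}
There is an expansion $\cE_t^h\sim\sum_{j\geqq0}t^j\cE^{(j)}$ in $C^\infty$, where the $\cE^{(j)}$ are differential polynomials in $(\nabla,b)$ and
$$
\cE^{(0)}(\nabla,b)=\left(d_\nabla^*F_\nabla,\ b-\tfrac16\Scal\right).
$$
It is uniform on bounded subsets of $C^\infty$ and may be differentiated with respect to smooth parameters.
\end{lemma}

\begin{proof}
By \eqref{heat} and \eqref{coeff}, only the coefficient of $t$ in $J_t^h$ remains to be found. Differentiate \eqref{trace} in the direction $a$. As in Lemma \ref{variation}, the left side gives $-2t\langle a,J_t^h\rangle$. The right side gives $-\frac13t^2\langle a,d_\nabla^*F_\nabla\rangle+O(t^3)$.
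\end{proof}

We also need estimates for coefficients of finite regularity. For these, any polynomial bound in $1/t$ will do. Put
$$
X_k=L^2_{k+1}(T^*M\otimes\mathfrak g)\oplus L^2_k(\mathfrak s),\qquad
Y_k=L^2_{k-1}(T^*M\otimes\mathfrak g)\oplus L^2_k(\mathfrak s).
$$
We identify $(\nabla_0+a,b)$ with $(a,b)\in X_k$, where $\nabla_0$ is a smooth reference connection. From now on $k>n$ is an even integer. Lemma \ref{variation} holds on $X_k$, with the same proof.

\begin{lemma}\label{poly}
The maps $\cE_t^h$ and $\cE_t$ from $X_k$ to $Y_{k+2}$ are of class $C^2$ and $C^1$ respectively. There is $\kappa=\kappa(n,k)$ such that, on every bounded subset of $X_k$,
$$
\|\cE_t^h\|_{C^2}=O(t^{-\kappa}),\qquad\|\cE_t-\cE_t^h\|_{C^1}=O(t^\infty).
$$
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the Banach space of kernels $\sum\varphi_j\otimes\psi_j$ with
$$
\sum\|\varphi_j\|_{L^2_{k+2}}\|\psi_j\|_{L^2_{k+2}}<\infty,
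$$
normed by the infimum of these sums. Since $L^2_{k+1}$ and $L^2_{k+2}$ are algebras, $T\mapsto(J(T),\rho(T))$ is bounded from $\mathcal K$ to $L^2_{k+1}\oplus L^2_{k+2}$. It depends affinely on $a$. So it suffices to estimate $e^{-tH}$ and $e^{-tH}-c_t(H)$ in $\mathcal K$.

Let $(a,b)$ vary in a ball of the complexification of $X_k$. Then $H-\nabla_0^*\nabla_0$ is a first-order operator with coefficients bounded in $L^2_k$, and it depends polynomially on $(a,b)$. Hence, for a large constant $C$, the operator $H+C$ is uniformly sectorial on $L^2$. It is also an isomorphism $L^2_{j+2}\to L^2_j$, with uniformly bounded inverse, for $0\leqq j\leqq k$. With $m=(k+2)/2$, write
$$
T:=e^{-tH/6}=(H+C)^{-m}\cdot(H+C)^me^{-tH/6},
$$
and express the second factor by a contour integral of the resolvent. We see that $T:L^2\to L^2_{k+2}$ is holomorphic in $(a,b)$, with norm $O(t^{-m})$. The same holds for the transpose of $T$. Since $k+2>n$, it also holds for $T$ as a trace class operator on $L^2$.

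For any trace class operator $S$, the norm of $TST$ in $\mathcal K$ is therefore $O(t^{-2m})$ times the trace norm of $S$. Taking $S=T^4$, we find that $e^{-tH}\in\mathcal K$ is holomorphic in $(a,b)$ and polynomially bounded. Cauchy's inequalities bound its derivatives.

Now let $(a,b)$ be real, so that $T$ is self-adjoint and non-negative. Put $\psi(x)=x^3(1-\chi(-6\log x))$ for $x>0$, and $\psi(x)=0$ for $x\leqq0$. Put $\delta=\exp(-\frac16\log^2t)=O(t^\infty)$. Then
$$
e^{-tH}-c_t(H)=T\cdot T\,\delta^3\psi(T/\delta)\cdot T .
$$
The function $\psi$ has compact support and $\hat\psi(\xi)=O(|\xi|^{-4})$. By Fourier inversion and Duhamel's formula, $S\mapsto\psi(S)$ is of class $C^1$ on bounded self-adjoint operators, and it is bounded together with its derivative. So $T\mapsto\delta^3\psi(T/\delta)$ has $C^1$-norm $O(\delta^2)$. This proves the second estimate.
\end{proof}

\section{The linearized equation}

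In this section $(\nabla,b)$ varies in a bounded subset of $C^\infty$, and $0<t<1$. We work in local coordinates and frames. Let $S^m$ be the class of families of symbols which satisfy
$$
|\partial_x^\alpha\partial_\xi^\beta p|\leqq C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|},\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2},
$$
with constants independent of $t$ and of $(\nabla,b)$. Put
$$
S_t^m=(1+t|\xi|^2)^{-1}S^m,\qquad R^m=S_t^{m-1}+t\,S_t^m .
$$
For $0<s<1$ we write
$$
t_1=st,\quad t_2=(1-s)t,\quad\tau=s(1-s)t,\quad\varepsilon=1-2s .
$$

\begin{lemma}\label{Gauss}
Let $\alpha=\alpha_{s,t}(x,y)$ be a matrix-valued family which is bounded in $C^\infty$ and is supported in a fixed small compact neighbourhood of a piece of the diagonal. Let $I_\alpha$ be the operator with kernel $\int_0^1G_\tau\alpha\,ds$.
\begin{enumerate}
\item The symbol of $I_\alpha$ lies in $S_t^0$, and is equal to $\int_0^1\alpha(x,x)e^{-\tau|\xi|^2}ds$ modulo $S_t^{-1}$. It also lies in $S^0_t$ if $\tau$ is replaced by $t_1$ or $t_2$.
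\item If $\alpha(x,x)=Id$, the symbol of $t^{-1}(Id-I_\alpha)$ is equal to $t^{-1}\int_0^1(1-e^{-\tau|\xi|^2})ds$ modulo $S_t^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $y=x+\sqrt\tau\,w$ shows that the symbol of the kernel $G_\tau\alpha$ is $\Gamma(x,\sqrt\tau\,\xi,\sqrt\tau)$, where
$$
\Gamma(x,\eta,h)=(4\pi)^{-n/2}\int e^{iw\cdot\eta}e^{-\sigma(x,x+hw)/2h^2}\alpha(x,x+hw)\sqrt{\det g(x+hw)}\,dw .
$$
On the support of $\alpha$, the function $\sigma(x,x+hw)/h^2$ is a uniformly positive quadratic form in $w$ whose coefficients are smooth in $(x,hw)$. Hence $\Gamma$ is a smooth function of $(x,h)$, $|h|\leqq1$, with values in Schwartz functions of $\eta$, and all bounds are uniform. Moreover
$$
\Gamma(x,\eta,0)=\alpha(x,x)e^{-|\eta|^2},\qquad\Gamma(x,-\eta,-h)=\Gamma(x,\eta,h).
$$
We use two elementary inequalities:
\begin{equation}\label{elem}
\sqrt\tau\,\langle\sqrt\tau\,\xi\rangle^{-1}\leqq\langle\xi\rangle^{-1},\qquad
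\int_0^1\langle\sqrt\tau\,\xi\rangle^{-4}ds\leqq\frac{C}{1+t|\xi|^2}.
\end{equation}
They also hold with $t_1$ or $t_2$ in place of $\tau$. Each $\xi$-derivative of $\Gamma(x,\sqrt\tau\,\xi,\sqrt\tau)$ produces a factor $\sqrt\tau$. So \eqref{elem} shows that, for any $\Gamma'$ with the same bounds as $\Gamma$ and any integer $j\geqq0$,
\begin{equation}\label{class}
\int_0^1\tau^{j/2}\,\Gamma'(x,\sqrt\tau\,\xi,\sqrt\tau)\,ds\in S_t^{-j}.
\end{equation}
Taylor's formula in $h$ now gives (1).

For (2), note that $\partial_h\Gamma(x,\eta,0)$ is odd in $\eta$. It is therefore of the form $\sum\eta_l\Gamma_l(x,\eta)$ with Schwartz functions $\Gamma_l$. At $\eta=\sqrt\tau\,\xi$ and $h=\sqrt\tau$, Taylor's formula gives
$$
\Gamma(x,\eta,h)-e^{-|\eta|^2}=\tau\Big(\sum_l\xi_l\Gamma_l(x,\eta)+\Gamma'(x,\eta,h)\Big).
$$
Since $\tau/t\leqq1$, the claim follows from \eqref{class} with $j=0$.
\end{proof}

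For $v\geqq0$ define
$$
p_1(v)=3\int_0^1(1-2s)^2e^{-s(1-s)v}ds,\qquad p_0(v)=\int_0^1e^{-s(1-s)v}ds .
$$
Up to normalization, these are the form factors of the heat trace found by Barvinsky and Vilkovisky \cite{BV}; see also \cite[\S8.2]{Vas}. Both are positive and equal to $1$ at $v=0$. As $v\to\infty$, we have $vp_1(v)\to6$ and $vp_0(v)\to2$. Hence
\begin{equation}\label{positive}
C^{-1}\leqq(1+v)p_i(v)\leqq C\qquad(v\geqq0,\ i=0,1).
\end{equation}
An integration by parts gives
\begin{equation}\label{parts}
6\int_0^1\left(1-e^{-s(1-s)v}\right)ds=v\,p_1(v).
\end{equation}

\begin{thm}\label{symbol}
Up to an operator whose kernel is $O(t^\infty)$ in $C^\infty$, the derivative $D\cE_t^h$ at $(\nabla,b)$ is a pseudo-differential operator on $\Omega^1(\mathfrak g)\oplus\Omega^0(\mathfrak s)$ with symbol
$$
\begin{pmatrix}p_1(t|\xi|^2)\left(|\xi|^2-\xi\otimes\xi\right)&0\\0&p_0(t|\xi|^2)\end{pmatrix}
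\quad\text{modulo}\quad
\begin{pmatrix}R^2&R^1\\R^1&R^0\end{pmatrix}.
$$
\end{thm}

\begin{proof}
A dot denotes the variation in the direction $(a,\beta)$, and repeated indices are contracted with $g$. By Duhamel's formula the variation of $e^{-tH}$ is $-t\int_0^1e^{-t_1H}\dot He^{-t_2H}ds$.

Let $\mathbf k=(4\pi t)^{n/2}K_{t_1}(x,y)\otimes K_{t_2}(y,x)$. It acts on an endomorphism of $V_y$ by inserting it between the two factors. Let $D^x_i$ be the covariant derivative in $x$ of the first factor minus that of the second, and define $D^y_j$ in the same way. After an integration by parts in the term $\nabla^*a$ of $\dot H$, we obtain
\begin{align}
\dot\rho_t^h&=-t\int_0^1\!\!\int_M\left((D_j^y\mathbf k)\,a_j+\mathbf k\,\beta\right)dy\,ds,\label{drho}\\
(\dot J_t^h)_i&=\tfrac12(a_i\rho_t^h+\rho_t^ha_i)-\frac t2\int_0^1\!\!\int_M\left((D_i^xD_j^y\mathbf k)\,a_j+(D_i^x\mathbf k)\,\beta\right)dy\,ds.\label{dJ}
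\end{align}

Insert \eqref{heat}. The terms with two factors $r$ have smooth kernels which are $O(t^\infty)$. A term with one factor $r$ is built from $G_{t_1}$ or $G_{t_2}$, an amplitude which is $O(t^\infty)$, and at most $m$ derivatives, where $m=2,1,0$ according to the entry of the matrix. By Lemma \ref{Gauss} (1) it lies in $R^m$, even after division by any power of $t$.

It remains to treat the main part of $\mathbf k$. Since $(4\pi t)^{n/2}G_{t_1}G_{t_2}=G_\tau$, this is
$$
G_\tau U,\qquad U=u(t_1,x,y)\otimes u(t_2,y,x)=U_0+tU' .
$$
Here $U'$ is bounded in $C^\infty$, while $U_0$ does not depend on $(s,t)$ and is the identity on the diagonal. We have
$$
\frac1{t_1}+\frac1{t_2}=\frac1\tau,\qquad\frac1{t_1}-\frac1{t_2}=\frac\varepsilon\tau,\qquad\frac{1-\varepsilon^2}{2\tau}=\frac2t .
$$
So the operators $D$ act on the product of the two Gaussians by
\begin{equation}\label{DD}
\begin{gathered}
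D_i^xG_\tau=\varepsilon\,\partial_{x_i}G_\tau,\qquad D_j^yG_\tau=\varepsilon\,\partial_{y_j}G_\tau,\\
D_i^xD_j^yG_\tau=\varepsilon^2\,\partial_{x_i}\partial_{y_j}G_\tau-\frac2t\,\sigma_{ij}G_\tau,
\end{gathered}
\end{equation}
where $\sigma_{ij}=\partial_{x_i}\partial_{y_j}\sigma$ is equal to $-g_{ij}$ on the diagonal. A derivative of $G_\tau$ can be moved outside the integral, or onto $a$ or $\beta$, at the cost of a term with one derivative fewer. Thus a term with $m$ derivatives of $G_\tau$ and a bounded amplitude has its symbol in $S_t^m$. We now examine the entries, normalized as in \eqref{defE}.

\emph{The lower right entry} is $I_U$. By Lemma \ref{Gauss} (1) its symbol is $p_0(t|\xi|^2)$ modulo $R^0$.

\emph{The off-diagonal entries} have, up to constants, the kernels
$$
\int_0^1\left(\varepsilon\,\partial G_\tau\,U_0+t\varepsilon\,\partial G_\tau\,U'+G_\tau\,DU\right)ds .
$$
The first term is odd under $s\mapsto1-s$, so its integral vanishes. The others lie in $tS_t^1$ and in $S_t^0$. Hence these entries lie in $R^1$.

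\emph{The upper left entry} is, by \eqref{dJ} and \eqref{DD}, the sum of the operators
\begin{align}
a&\mapsto\frac6t\left(\tfrac12(a_i\rho_t^h+\rho_t^ha_i)+\int_0^1\!\!\int_M\sigma_{ij}G_\tau Ua_j\,dy\,ds\right),\label{first}\\
a&\mapsto-3\int_0^1\!\!\int_M\varepsilon^2(\partial_{x_i}\partial_{y_j}G_\tau)Ua_j\,dy\,ds,\label{second}
\end{align}
and of terms with at most one derivative of $G_\tau$, which lie in $S_t^1$. By Lemma \ref{Gauss} (1), the symbol of \eqref{second} is $-p_1(t|\xi|^2)\,\xi\otimes\xi$ modulo $R^2$.

In \eqref{first} we replace $\rho_t^h$ by $Id$ and $U$ by $U_0$. The first change is a multiplication operator which is bounded in $C^\infty$, and
$$
1=\frac{1+t|\xi|^2}{1+t|\xi|^2}\in S_t^0+tS_t^2\subset R^2 .
$$
The second change lies in $S_t^0$. What is left is $6t^{-1}(Id-I_\alpha)$ with $\alpha=-\sigma_{ij}U_0$. By Lemma \ref{Gauss} (2) and \eqref{parts}, its symbol is $p_1(t|\xi|^2)|\xi|^2$ modulo $S_t^1$. This completes the proof.
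\end{proof}

\section{Existence and uniqueness}

Let $\{\nabla_z\}$ be a nondegenerate family. Put $B_t=1+t\nabla_z^*\nabla_z$, acting on $\Omega^1(\mathfrak g)$ and on $\Omega^0(\mathfrak s)$. For $\nabla=\nabla_z+a$ we define $\Phi_{t,z}:X_k\to Y_k$ by
\begin{equation}\label{Phi}
\Phi_{t,z}(a,b)=B_t\,\cE_t(\nabla,b)+\left(d_\nabla d_z^*a+\Pi_za,\ 0\right).
\end{equation}
We define $\Phi^h_{t,z}$ in the same way with $\cE^h_t$. Put $w_0=(0,\frac16\Scal)$. We first solve $\Phi_{t,z}=0$ for each $z$, and then choose $z$ so that the added terms vanish.

\begin{prop}\label{inverse}
Suppose that $t_i\to0$, $z_i\to z$, and $w_i\to w_0$ in $C^\infty$. Then
$$
L_i=D\Phi^h_{t_i,z_i}(w_i):X_k\to Y_k
$$
is invertible for large $i$, and the inverses are uniformly bounded. The same holds for the average of $D\Phi^h_{t_i,z_i}$ over a segment whose end points tend to $w_0$ in $C^\infty$.
\end{prop}

\begin{proof}
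Composition with $B_t$ takes $S_t^m$ into $S^m$. By Theorem \ref{symbol}, and with $v=t|\xi|^2$, the symbol of $L_i$ is
\begin{equation}\label{principal}
\begin{pmatrix}(1+v)p_1(v)\left(|\xi|^2-\xi\otimes\xi\right)+\xi\otimes\xi&0\\0&(1+v)p_0(v)\end{pmatrix}
\end{equation}
modulo
$$
\begin{pmatrix}S^1&S^0\\S^0&S^{-1}\end{pmatrix}+t\begin{pmatrix}S^2&S^1\\S^1&S^0\end{pmatrix}.
$$
The first error is uniformly bounded from $X_{k-1}$ to $Y_k$. The second has norm $O(t)$ from $X_k$ to $Y_k$. By \eqref{positive}, the diagonal entries of \eqref{principal} are positive and uniformly elliptic in $S^2$ and in $S^0$. So they have uniformly bounded parametrices. For large $i$ it follows that $L_i$ is Fredholm of index zero and that
\begin{equation}\label{apriori}
\|w\|_{X_k}\leqq C\left(\|L_iw\|_{Y_k}+\|w\|_{X_{k-1}}\right),
\end{equation}
with $C$ independent of $i$. The $L_i$ are also uniformly bounded from $X_{k-1}$ to $Y_{k-1}$.

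By Lemma \ref{expansion}, $L_iw\to Lw$ for every smooth $w=(a,\beta)$, where
\begin{equation}\label{limitop}
L(a,\beta)=\left((\mathcal J_z+d_zd_z^*+\Pi_z)a,\ \beta\right).
\end{equation}
This operator is invertible. By density, $L_i\to L$ strongly as operators from $X_{k-1}$ to $Y_{k-1}$.

Suppose that $\|w_i'\|_{X_k}=1$ and $\|L_iw_i'\|_{Y_k}\to0$ along a subsequence. A further subsequence converges in $X_{k-1}$ to some $w'$. Then $Lw'=0$, so $w'=0$. This contradicts \eqref{apriori}. Hence the $L_i$ are uniformly bounded below, and they are invertible because their index is zero.

The symbol \eqref{principal} does not depend on $w_i$, so the proof applies to averages without change.
\end{proof}

\begin{prop}\label{solve}
For small $t$ there is a solution $w_t(z)=(a_t(z),b_t(z))\in X_k$ of $\Phi_{t,z}=0$. It is of class $C^1$ in $z$, and is compatible with the gauge equivalences in Definition \ref{family}. There is an expansion
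$$
w_t(z)\sim w_0+\sum_{j\geqq1}t^jw^{(j)}(z)
$$
with smooth coefficients. It holds in every Sobolev norm, uniformly in $z$, and may be differentiated once in $z$.
\end{prop}

\begin{proof}
Substitute the series into the expansion of $\Phi^h_{t,z}$ given by Lemma \ref{expansion}. The constant term vanishes because $\nabla_z$ is a Yang--Mills connection. The coefficient of $t^j$ is $Lw^{(j)}$ plus a smooth expression in the earlier coefficients, where $L$ is the invertible operator \eqref{limitop}. So there is a unique formal solution, and its coefficients are smooth on $M$ and in $z$. Let $\hat w_t(z)$ be a Borel sum. Then $\Phi^h_{t,z}(\hat w_t(z))$ and its derivative in $z$ are $O(t^\infty)$.

Put $\hat L=D\Phi^h_{t,z}(\hat w_t(z))$. By Proposition \ref{inverse} and compactness, $\|\hat L^{-1}\|\leqq C$ for all $z$ and all small $t$. By Lemma \ref{poly},
$$
\Phi_{t,z}(\hat w_t(z))=O(t^\infty),\qquad\|D\Phi_{t,z}-\hat L\|=O(t),
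$$
the latter on the ball of radius $t^{\kappa+1}$ about $\hat w_t(z)$ in $X_k$. Hence $w\mapsto w-\hat L^{-1}\Phi_{t,z}(w)$ is a contraction of this ball. Its fixed point satisfies $w_t(z)-\hat w_t(z)=O(t^\infty)$.

The implicit function theorem shows that $w_t$ is $C^1$ in $z$, with
$$
\partial_zw_t=-(D\Phi_{t,z})^{-1}\partial_z\Phi_{t,z}.
$$
The same formula, with $\Phi^h$ in place of $\Phi$, holds for $\partial_z\hat w_t$ up to $O(t^\infty)$. Lemma \ref{poly} then gives $\partial_zw_t-\partial_z\hat w_t=O(t^\infty)$.

Finally, the formal solution is unique, and so is the fixed point in the ball. For small $t$, the solutions obtained from different values of $k$ therefore agree, and those obtained from gauge equivalent choices of $\nabla_z$ correspond to each other.
\end{proof}

\begin{thm}\label{existence}
For every small $t$ there is $z_t\in Z$ such that $\nabla^t=\nabla_{z_t}+a_t(z_t)$ is a smooth $t$-balanced connection with potential $b_t(z_t)$.
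\end{thm}

\begin{proof}
The function $z\mapsto\mathcal W_t(\nabla_z+a_t(z),b_t(z))$ is well defined and of class $C^1$ on $Z$. Let $z=z_t$ be a maximum point. Write
$$
a=a_t(z),\quad\nabla=\nabla_z+a,\quad\psi=d_z^*a,\quad e=\Pi_za,\quad\theta=d_\nabla\psi+e .
$$
The equation $\Phi_{t,z}=0$ says that
$$
\rho_t=Id,\qquad\frac6tJ_t=-B_t^{-1}\theta .
$$
We must show that $\theta=0$. By Lemma \ref{variation} (3) and (1),
\begin{equation}\label{orth}
\langle B_t^{-1}\theta,d_\nabla\eta\rangle=0,\qquad
\langle B_t^{-1}\theta,\ \partial_\zeta\nabla_z+\partial_\zeta a_t\rangle=0
\end{equation}
for all sections $\eta$ of $\mathfrak g$ and all $\zeta\in T_zZ$.

Each $\partial_\zeta\nabla_z$ is a Jacobi field. So Definition \ref{family} provides $\zeta$ and $\eta$ with
$$
\partial_\zeta\nabla_z=e+d_z\eta,\qquad|\zeta|+\|\eta\|\leqq C\|e\| .
$$
Here and below, the constants are uniform in $z$ because $\operatorname{Ker}d_z$ has constant dimension. Since $d_z\eta=d_\nabla\eta-[a,\eta]$, the relations \eqref{orth} give
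$$
\langle B_t^{-1}\theta,\theta\rangle=\langle B_t^{-1}\theta,e\rangle
=\langle B_t^{-1}\theta,\ [a,\eta]-\partial_\zeta a_t\rangle .
$$
Both $a_t$ and $\partial_za_t$ are $O(t)$, and $1\leqq B_t\leqq1+\nabla_z^*\nabla_z$. It follows that
$$
\|\theta\|_{L^2_{-1}}\leqq C\|B_t^{-1/2}\theta\|\leqq Ct\|e\| .
$$
On the other hand, $\psi$ is orthogonal to $\operatorname{Ker}d_z$. The form $e$ lies in the finite-dimensional space $\mathbf H_z$, which is orthogonal to $\operatorname{Im}d_z$. Hence
$$
\|\psi\|+\|e\|\leqq C\|d_z\psi+e\|_{L^2_{-1}}\leqq C\|\theta\|_{L^2_{-1}}+Ct\|\psi\|\leqq Ct\left(\|\psi\|+\|e\|\right).
$$
For small $t$ we conclude that $\psi=0$ and $e=0$. Thus \eqref{baleq} holds and $d_z^*a=0$.

It remains to prove smoothness for fixed $t$. Suppose that $(a,b)\in X_j$ with $j\geqq k$. Then the homomorphism $E$ in the proof of Proposition \ref{cylinder} is of class $L^2_{j+2}$. Apply $d_\nabla$ and $d_\nabla^*$ to $(\nabla E)E^*=0$ and use \eqref{Neumann}. We get
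$$
F_\nabla=\nabla E\wedge(\nabla E)^*,\qquad b=E\Lambda E^*-\sum_i(\nabla_iE)(\nabla_iE)^* .
$$
So $b$ and $d_za=F_\nabla-F_{\nabla_z}-a\wedge a$ are of class $L^2_{j+1}$. Together with $d_z^*a=0$, this gives $(a,b)\in X_{j+1}$. By induction $(a,b)$ is smooth.
\end{proof}

In the converse direction no assumption on the potentials is needed.

\begin{thm}\label{necessary}
Suppose that $t_i\to0$, that $\nabla_i$ is $t_i$-balanced with potential $b_i$, and that $\nabla_i\to\nabla$ in $C^\infty$. Then $b_i\to\frac16\Scal$ in $C^\infty$, and $\nabla$ is a Yang--Mills connection.
\end{thm}

\begin{proof}
Keep $\nabla_i$ fixed, and consider the equation
\begin{equation}\label{bonly}
(1+t\nabla^*\nabla)\,t^{-1}\left(Id-\rho_t(\nabla_i,b)\right)=0
\end{equation}
for $b\in L^2_k(\mathfrak s)$. By Lemma \ref{expansion} it has a formal solution $\frac16\Scal+O(t)$, whose coefficients are bounded in $C^\infty$ uniformly in $i$. Let $\hat b_i$ be the value at $t=t_i$ of a Borel sum, chosen uniformly in $i$.

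The linearization at $\hat b_i$ is described by the lower right entry in Theorem \ref{symbol}, and it tends strongly to the identity. The proofs of Propositions \ref{inverse} and \ref{solve} apply to this entry alone. For large $i$ they give an isolated solution $b_i'$ of \eqref{bonly} at $t=t_i$, with $b_i'=\hat b_i+O(t_i^\infty)$ in $L^2_k$.

By Lemma \ref{variation}, the solutions of \eqref{bonly} are the critical points of a convex function. They form a convex set, and so $b_i=b_i'$. Since $k$ is arbitrary, the first assertion follows. Lemmas \ref{expansion} and \ref{poly} now give
$$
0=\frac6{t_i}J_{t_i}(\nabla_i,b_i)=d_{\nabla_i}^*F_{\nabla_i}+O(t_i),
$$
and we let $i\to\infty$.
\end{proof}

\begin{thm}\label{unique}
Let $\nabla$ be a nondegenerate Yang--Mills connection, and let $\nabla^t$ be the connections of Theorem \ref{existence}. If $t_i\to0$ and the $t_i$-balanced connections $\nabla_i$ converge smoothly to $\nabla$, then $\nabla_i$ is gauge equivalent to $\nabla^{t_i}$ for large $i$.
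\end{thm}

\begin{proof}
By the slice theorem \cite[\S2.3]{DK}, we may assume that $\nabla_i=\nabla+a_i$, where $d_\nabla^*a_i=0$ and $a_i\to0$ in $C^\infty$. Since $\Pi_\nabla=0$, the pair $w_i=(a_i,b_i)$ solves $\Phi_{t_i}=0$. It tends to $w_0$ by Theorem \ref{necessary}. The solution $w_{t_i}$ of Proposition \ref{solve} has the same two properties.

Hence $w_i-w_{t_i}$ is annihilated by the average of $D\Phi_{t_i}$ over the segment which joins them. By Proposition \ref{inverse} and Lemma \ref{poly}, this average is injective for large $i$.
\end{proof}

Together with the expansion in Proposition \ref{solve}, these three theorems prove Main Theorem 1.

\begin{thm}\label{harmonic}
Put $\mu_t=(2+\log^2t)/t$. The harmonic maps which Proposition \ref{cylinder} attaches to $\nabla^t$ and $\mu_t$ have all the properties stated in Main Theorem {\rm 2}.
\end{thm}

\begin{proof}
By \eqref{weight}, the eigenvalues which occur are smaller than $\mu_t$. The pairs $(\nabla^t,b_t)$ are bounded, so $N\leqq e\Tr e^{-H/\mu_t}=O(\mu_t^{n/2})$. Properties (1) and (2) follow from Proposition \ref{cylinder} and from $b_t=\frac16\Scal+O(t)$.

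By \eqref{metric}, the metric induced on a slice is the real part of the trace of
$$
(4\pi t)^{n/2}\,\nabla^x\nabla^yc_t(H)(x,y)|_{y=x}.
$$
The proof of Lemma \ref{poly} allows us to replace $c_t(H)$ by $e^{-tH}$, up to $O(t^\infty)$. Then \eqref{heat} gives $\frac q{2t}g+O(1)$, which is (3).
\end{proof}

\section{Applications}

Let $\omega_{FS}$ be the Fubini--Study form, normalized to represent $c_1(\mathcal O(1))$.

\begin{thm}\label{line}
Let $(M,g)$ be any closed connected Riemannian manifold. Let $c\in H^2(M;\mathbf Z)$, and let $\omega$ be the harmonic form in the real class of $c$. For every small $t$ there is a smooth harmonic map
$$
f_t:M\times\mathbf R\to\mathbf CP^{m(t)}
$$
which pulls $c_1(\mathcal O(1))$ back to $c$ and satisfies $f_t^*\omega_{FS}=\omega+O(t)$ in every $C^j$-norm. The same holds with a flat torus, depending on $t$, in place of $\mathbf R$.
\end{thm}

\begin{proof}
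Let $V$ be a Hermitian line bundle with $c_1(V)=c$, and let $\nabla$ be a connection with curvature $-2\pi\sqrt{-1}\,\omega$. For each harmonic $1$-form $\gamma$, the connection $\nabla+\sqrt{-1}\,\gamma$ is a Yang--Mills connection. Its gauge class depends only on the image of $\gamma$ in the torus
$$
Z=H^1(M;\mathbf R)/2\pi H^1(M;\mathbf Z).
$$
The bundle $\mathfrak g$ is trivial and $\mathcal J=d^*d$. So $\mathbf H_z$ consists of the imaginary harmonic $1$-forms, and the family is nondegenerate. We apply Main Theorem 2 with $q=1$, where $Q=\mathcal O(1)$.
\end{proof}

\begin{cor}
The conclusions of Main Theorem {\rm 1 (2)} and Main Theorem {\rm 2} hold for each of the following.
\begin{enumerate}
\item A flat orthogonal or unitary connection with $H^1(M;\mathfrak g)=0$, for any metric on $M$.
\item The Einstein--Hermitian connection of a stable holomorphic bundle with $H^1(M;\operatorname{End}V)=0$ over a compact K\"ahler manifold, which need not be projective.
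\item The family of all Einstein--Hermitian connections of coprime rank and degree over a compact Riemann surface of positive genus, for any conformal metric.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), $\mathcal J=d_\nabla^*d_\nabla$, so that $\mathbf H_\nabla\cong H^1(M;\mathfrak g)$.

On a K\"ahler manifold, the Yang--Mills functional differs by a constant from a positive combination of $\|F^{0,2}\|^2$ and the squared norm of the defect in the Einstein condition. The Jacobi fields at an Einstein--Hermitian connection therefore solve the linearizations of these two equations. The K\"ahler identities then give $\mathbf H_\nabla\cong H^1(M;\operatorname{End}V)$.

In case (2) the connection exists by \cite{UY}, and it is nondegenerate. In case (3) the moduli space is a compact connected manifold with tangent spaces $H^1(M;\operatorname{End}V)$, and all its points are irreducible \cite{NSe}. So it is a nondegenerate family.
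\end{proof}

\subsection{Comparison with the theory of Donaldson and Wang}

In \cite{Wang} the holomorphic structure of $V$ is fixed and the fibre metric varies. The sections are the holomorphic sections of $V\otimes L^k$, where $L$ is ample. A metric is balanced when the Bergman kernel is a constant multiple of the identity on the diagonal. The first non-trivial coefficient of that kernel gives the Einstein--Hermitian equation.

Here the fibre metric is fixed and the pair $(\nabla,b)$ varies. The parameter $1/t$ plays the role of $k$, and no auxiliary line bundle is used. A holomorphic structure and a metric determine a connection, so the first equation in \eqref{baleq} is enough in the holomorphic theory. In the Riemannian theory that equation only fixes the potential, and the connection is determined by the second one. These are the same two equations that describe the gauge condition in \cite[Theorem 5.5]{Nag}. Lemma \ref{expansion} identifies the limit of the second with the full Yang--Mills equation.

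\end{document}
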